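\documentclass{ws-mpla}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\gs}{|0\rangle}

\begin{document}

\title{LORENTZ INVARIANCE AND POWER CORRECTIONS\\ IN SEMILEPTONIC $B$-DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive constraints from Lorentz invariance on the heavy quark expansion, at
leading order in $\alpha_s$. A sharp inequality excludes the ground state
saturation estimates used for inclusive $|V_{cb}|$. Saturation of the $P$-wave
sum rules alone fixes the Isgur-Wise function and the parameters of the
expansion to all orders. For degenerate $P$-waves we give the 27 parameters of
order $1/m_b^{4,5}$, and find that the $1/m_b^4$ correction to the width changes
sign. We also bound the shape function needed for $|V_{ub}|$.
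\end{abstract}

\section{Introduction}

Semileptonic $B$ decays provide the tree level values of $|V_{cb}|$ and
$|V_{ub}|$ on which tests of the unitarity triangle depend. The inclusive
determination of $|V_{cb}|$ has reached the percent level: two recent global fits
give $(41.64\pm0.47)\times10^{-3}$ \cite{Carvunis} and
$(42.32\pm0.30)\times10^{-3}$ \cite{Fael}. At this precision the terms of order
$1/m_b^4$ and $1/m_b^5$ in the heavy quark expansion matter. They contain nine
parameters $m_i$ and eighteen parameters $r_i$, which are poorly constrained by
data.

The standard estimate of these parameters is ground state saturation, also called
the lowest-lying state saturation ansatz (LLSA) \cite{MTU,HM}. It is the origin
of the $+1.3\%$ correction to the width reported in the review of
Ref.~\cite{Ricciardi}. It has since provided the priors of a global fit
\cite{GHT}, and it is still the reference estimate in the latest analyses
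\cite{MMV,Finauri,Fael}. Its accuracy has been put at about 50\% \cite{HM}, with
indications of larger effects from excited states \cite{GMU}. The LLSA consists
of two assumptions:
\begin{itemize}
\item[(i)] one spatial covariant derivative acting on the $B$ meson produces only
the lowest $P$-wave doublets;
\item[(ii)] two spatial derivatives produce only the ground state doublet.
\end{itemize}

In this paper we confront both with Lorentz invariance. We first prove an
inequality, Eq.~(\ref{bound}), which involves no saturation and which (ii)
violates by a large margin. We then show that (ii) is not needed, since (i)
already determines the static value of every parameter that occurs at tree
level, at every order in $1/m_b$. We work out the values for degenerate
$P$-waves, where 16 of the 27 differ from the LLSA. Finally, again without
saturation, we bound the distance between the shape function and its usual
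exponential model.

We work in the heavy quark limit and neglect hard gluons, so that sums over
excited states are taken to converge. This is the accuracy at which the LLSA is
formulated and at which the $1/m_b^{4,5}$ coefficients are known. We do not
perform a global fit, and therefore do not quote a new value of $|V_{cb}|$.

\section{Kinematics of the light degrees of freedom}
\label{kin}

Let $|n,v\rangle$ be the states of the light degrees of freedom around a heavy
quark of velocity $v$. They are eigenstates of a Hamiltonian $H_v$, with
eigenvalues $\Lb_n=M_n-m_Q$. Once the heavy quark spinors and the normalization
factors are removed, the matrix element of $\bar h_{v'}h_v$ is the overlap
$\langle n,v'|m,v\rangle$. The states at any fixed $v$ are complete, and the
Lorentz group acts unitarily on the space they span \cite{LOR}. We call $J_i$ and
$K_i$ its generators.

We need the transformation law of the covariant derivative. Let $\pi_v^\mu$ be the
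operator whose matrix elements at equal velocities are those of
$\bar h_v\,iD^\mu h_v$. The equation of motion gives $v\cdot\pi_v=0$. By inserting
a complete set of states \cite{MTU}, a derivative acting on $h_v$ in
$\bar h_{v'}h_v$ is represented by $\pi_v^\mu$, and one acting on $\bar h_{v'}$ by
$-\pi_{v'}^\mu$. Their sum is a total derivative, so that translation invariance
gives the familiar identity \cite{Luke,LLSW}
\beq
\langle n,v'|\,\pi_v^\mu-\pi_{v'}^\mu\,|m,v\rangle
=(\Lb_m v^\mu-\Lb_n v'^\mu)\,\langle n,v'|m,v\rangle .
\eeq
Since it holds for all $n$ and $m$, the operator $P^\mu=v^\mu H_v-\pi_v^\mu$ does
not depend on $v$. It is therefore a four-vector. Writing $P^\mu=(H,P_i)$ in the
$B$ rest frame, we have
\beq
[K_i,H]=iP_i,\qquad [K_i,P_j]=i\delta_{ij}H,\qquad
[K_i,K_j]=-i\varepsilon_{ijk}J_k ,
\label{alg}
\eeq
together with the usual commutators with $J_i$. The commutators $[P_\mu,P_\nu]$
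represent the gluon field strength, and nothing is assumed about them.

We denote by $\gs$ the $j=1/2$ ground state doublet, by $\Lb$ its energy, and by
$\Delta=H-\Lb\ge0$ the excitation energy. An expectation value $\ev{X}$ is a
$2\times2$ matrix on the doublet, where $J_i=\sigma_i/2$; multiples of the unit
matrix are identified with numbers. In a forward matrix element, a chain of
derivatives becomes a product of operators through
$iD^\mu\to\Lb v^\mu-P^\mu$ (Eqs.~(32) and (33) of Ref.~\cite{MTU}). The heavy and
light spins are opposite in the $B$ meson, so the heavy quark matrix
$-i\sigma^{ab}$ becomes $\Sigma_{ab}=i\varepsilon_{abc}\sigma_c$. Thus
\beq
\mu_\pi^2=\ev{P_iP_i},\quad \mu_G^2=\ev{P_aP_b}\Sigma_{ab},\quad
\rho_D^3=\ev{P_i\Delta P_i},\quad \rho_{LS}^3=-\ev{P_a\Delta P_b}\Sigma_{ab}.
\eeq

The Isgur-Wise function $\xi(w)$, with slope $\rho^2=-\xi'(1)$, is given by
\beq
\Xi(\eta)\equiv\ev{e^{i\eta K_z}}=\cosh(\eta/2)\,\xi(\cosh\eta).
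\label{Xi}
\eeq
This matrix is a multiple of the unit one, because $K_z$ commutes with $J_z$ and
with a reflection that reverses $J_z$. From Eqs.~(\ref{alg}) and (\ref{Xi}) we
obtain
\beq
P_i\gs=i\Delta K_i\gs,\qquad \ev{K_z^2}=\rho^2-\frac14,\qquad
\ev{K_z\Delta K_z}=\frac12\ev{[K_z,[H,K_z]]}=\frac{\Lb}{2}.
\label{SR}
\eeq
The last two relations are the Bjorken \cite{Bjorken} and Voloshin
\cite{Voloshin} sum rules. The commutator of two boosts gives the Uraltsev sum
rule, and with it $\rho^2\ge3/4$ \cite{Uraltsev}.

At the next two orders we need the tensors
\beq
T_{ijkl}=\ev{P_iP_jP_kP_l},\quad T'_{ijkl}=\ev{P_i\Delta P_jP_kP_l},\quad
T''_{ijkl}=\ev{P_iP_j\Delta P_kP_l}.
\eeq
We write their contractions in square brackets, with a factor $\Sigma_{ab}$
understood whenever $a$ and $b$ appear; for instance
$T[akkb]=T_{akkb}\Sigma_{ab}$. The definitions in Eqs.~(3.17) and (3.21) of
Ref.~\cite{HM} then read
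\begin{align}
m_1&=\tfrac13\,(T[iijj]+T[ijij]+T[ijji]), & m_2&=-\ev{P_i\Delta^2P_i},\nonumber\\
m_3&=2T[ijij]-2T[ijji], & m_5&=\ev{P_a\Delta^2P_b}\Sigma_{ab},\nonumber\\
m_4&=2T[iijj]-4T[ijij]+2T[ijji], & m_7&=2T[kabk]-2T[akkb],\nonumber\\
m_6&=T[kakb]+T[akbk]-T[kabk]-T[akkb], & m_8&=-4T[abkk]-4T[kkab],\nonumber\\
m_9&=2T[kakb]+2T[akbk]-2T[akkb]+\tfrac14m_8, &&
\label{mdef}
\end{align}
and
\begin{align}
r_1&=\ev{P_i\Delta^3P_i},\qquad r_8=-\ev{P_a\Delta^3P_b}\Sigma_{ab},\nonumber\\
r_{2,3,4}&=-T'[iijj],\ -T'[ijij],\ -T'[ijji],\nonumber\\
r_{5,6,7}&=-T''[iijj],\ -T''[ijji],\ -T''[ijij],\nonumber\\
r_{9,\dots,14}&=T'[abkk],\ T'[kkab],\ T'[kakb],\ T'[akbk],\ T'[kabk],\ T'[akkb],
\nonumber\\
r_{15,\dots,18}&=T''[abkk],\ T''[kabk],\ T''[akkb],\ T''[kakb].
\label{rdef}
\end{align}

\section{$B$-meson matrix elements and excited states}
\label{excited}

The tensor $T''$ receives contributions only from excited states with the parity
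of the ground state, such as the radial and $D$-wave excitations. Assumption (ii)
sets it to zero. We can bound it from below by combining double commutators with
the Schwarz inequality, a standard method in many-body physics \cite{BLM}.

Let $K=K_z$ and $P=P_z$. From Eq.~(\ref{alg}), $\Delta K^2\gs=-i\{K,P\}\gs$. For
any Hermitian $X$, and in either spin state, it follows that
\beq
{\rm Re}\,\ev{X\Delta K^2}=-\frac i2\,\ev{[X,\{K,P\}]}.
\eeq
For $X=K^2$ and $X=P^2$ the commutator does not involve the field strength:
\beq
[K^2,\{K,P\}]=i\{K,\{K,H\}\},\qquad [P^2,\{K,P\}]=-i\{P,\{P,H\}\}.
\eeq
By using Eq.~(\ref{SR}) we obtain two sum rules,
\begin{align}
\ev{K^2\Delta K^2}&=2\Lb\ev{K^2}+\ev{K\Delta K}=2\Lb\rho^2,\label{KK}\\
{\rm Re}\,\ev{P^2\Delta K^2}&=-2\Lb\ev{P^2}-\ev{P\Delta P}
=-\tfrac13\,(2\Lb\mu_\pi^2+\rho_D^3).\label{PK}
\end{align}
The first is an energy-weighted curvature sum rule, of the kind studied in
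Ref.~\cite{Dorsten}. The second connects it to the local operators.

Since $\Delta\ge0$, we have
$\ev{P^2\Delta P^2}\ev{K^2\Delta K^2}\ge|\ev{P^2\Delta K^2}|^2$. Rotational
invariance gives $\ev{P^2\Delta P^2}=-(r_5+r_6+r_7)/15$. Therefore
\beq
-(r_5+r_6+r_7)\ \ge\ \frac{5\,(2\Lb\mu_\pi^2+\rho_D^3)^2}{6\,\Lb\,\rho^2}
\ \ge\ \frac{20\,\mu_\pi^2\,\rho_D^3}{3\,\rho^2},
\label{bound}
\eeq
where the last step uses $(x+y)^2\ge4xy$. No saturation has been assumed. We shall
see in Sect.~\ref{incl} that the first inequality can be attained for every
$\rho^2\ge3/4$. The LLSA gives $r_5=r_6=r_7=0$, whatever the $P$-wave energies
\cite{HM}, and would require an infinite Isgur-Wise slope.

For numerical estimates we take the kinetic scheme fit of Ref.~\cite{FG}, with a
cutoff of 1~GeV. In powers of GeV it gives $m_b=4.573(12)$ and
\beq
\mu_\pi^2=0.454(43),\quad \mu_G^2=0.288(49),\quad \rho_D^3=0.176(19),\quad
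\rho_{LS}^3=-0.113(90).
\label{inputs}
\eeq
The spin averaged meson mass then yields
$\Lb\simeq\overline M_B-m_b-\mu_\pi^2/2m_b=0.69$~GeV, and the bound is
$0.78~{\rm GeV}^5/\rho^2$. Fits to exclusive decays find slopes of about 1.1 to
1.25 \cite{BLPR}. Allowing any $\rho^2\le1.5$, we have
\beq
r_5+r_6+r_7\le-0.52~{\rm GeV}^5 .
\label{num}
\eeq
If the one-loop perturbative parts of the inputs are removed, with
$\alpha_s=0.35$, then $(\Lb,\mu_\pi^2,\rho_D^3)$ become $(0.49,0.305,0.077)$ and
the limit becomes $-0.16~{\rm GeV}^5$. The number thus depends appreciably on the
scheme, as expected at leading order.

Both limits lie outside the range considered so far. The kinetic scheme fit of
Ref.~\cite{GHT} gives each of these parameters a prior of width
$0.025~{\rm GeV}^5$ around the LLSA. In the present basis it
returns\footnote{References \cite{MTU,GHT} use full rather than spatial
derivatives. Their parameters are $\tilde r_{4,6}=r_{4,6}+r_1$,
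$\tilde r_{14,17}=r_{14,17}+r_8$, and $\tilde r_i=r_i$ otherwise.}
$r_5+r_6+r_7=-0.013~{\rm GeV}^5$, with an error of at most $0.10~{\rm GeV}^5$
whatever the correlations.

\section{Exclusive form factor and $P$-wave saturation}
\label{excl}

We now drop (ii) and keep (i). That is, we assume that the $j=1/2$ and $j=3/2$
parts of $K_i\gs$ have definite excitation energies $\epsilon_{1/2}$ and
$\epsilon_{3/2}$. The $j=1/2$ part is $\frac13K_j\sigma_j\sigma_i\gs$, where the
Pauli matrices act on the doublet. Equation (\ref{SR}) becomes
\beq
P_i\gs=iK_j\,(\bar\epsilon\,\delta_{ji}-\gamma\,\Sigma_{ji})\gs,\qquad
\bar\epsilon=\frac{\epsilon_{1/2}+2\epsilon_{3/2}}3,\quad
\gamma=\frac{\epsilon_{3/2}-\epsilon_{1/2}}3 .
\label{sat}
\eeq

Although this is a condition at zero recoil, it fixes the form factor at all
recoils. Let $U=e^{i\eta K_z}$ and $t=\tanh(\eta/2)$. The commutation relations
give
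\begin{align}
HU&=U(H\cosh\eta+P_z\sinh\eta),\nonumber\\
J_xU&=U(J_x\cosh\eta+K_y\sinh\eta),\nonumber\\
J_yU&=U(J_y\cosh\eta-K_x\sinh\eta).
\end{align}
Taking expectation values, we find
\beq
\ev{UP_z}=-\Lb\,t\,\Xi,\qquad \ev{UK_y}=-t\,\Xi\,J_x,\qquad
\ev{UK_x}=t\,\Xi\,J_y .
\label{UP}
\eeq
We also have $i\ev{UK_z}=\Xi'$, $\Sigma_{xz}=-i\sigma_y$ and
$\Sigma_{yz}=i\sigma_x$. Equation (\ref{sat}) then gives
$\ev{UP_z}=\bar\epsilon\,\Xi'-\gamma\,t\,\Xi$. Comparison with Eq.~(\ref{UP})
yields $\bar\epsilon\,\Xi'=-(\Lb-\gamma)\,t\,\Xi$. The solution with $\Xi(0)=1$
corresponds to
\beq
\xi(w)=\left(\frac2{1+w}\right)^{2\rho^2},\qquad
\rho^2=\frac14+\frac{\Lb-\gamma}{2\bar\epsilon}.
\label{dipole}
\eeq
This form has long been used to fit quark model results \cite{Morenas}. It was
derived in Ref.~\cite{Jugeau} for the single value $\rho^2=3/4$, which holds in
the BPS limit $\mu_\pi^2=\mu_G^2$ \cite{BPS}. Here it follows for any slope.

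The same assumption fixes the inclusive parameters. Let $V$ be the space spanned
by products of $J$'s and $K$'s acting on the doublet. By Eq.~(\ref{sat}) and
$H\gs=\Lb\gs$, all four vectors $P_\mu\gs$ are in $V$. Suppose that all four
$P_\mu\psi$ are in $V$, and let $X$ be a Lorentz generator. Then
\beq
P_\mu X\psi=XP_\mu\psi+[P_\mu,X]\psi
\eeq
is in $V$ as well, since $[P_\mu,X]$ is linear in the $P_\nu$. By induction, any
product of $P$'s acting on $\gs$ equals a polynomial in $J$ and $K$ acting on
$\gs$, with coefficients that depend only on $\Lb$, $\epsilon_{1/2}$ and
$\epsilon_{3/2}$.

The expectation value of such a polynomial is obtained by differentiating that of
a finite Lorentz transformation. The latter is a boost along $z$ between two
rotations, so its expectation value is given by Eqs.~(\ref{Xi}) and
(\ref{dipole}). We conclude that {\em under assumption (i), all the matrix
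elements $\ev{P_{\mu_1}\cdots P_{\mu_n}}$ are uniquely determined by $\Lb$,
$\epsilon_{1/2}$ and $\epsilon_{3/2}$}. Relations among the $m_i$ and $r_i$ had
previously been obtained in the BPS limit \cite{HMBPS}.

\section{The semi-leptonic $\bar B\to X_c\,l\,\bar\nu$ width}
\label{incl}

We evaluate the parameters for $\epsilon_{1/2}=\epsilon_{3/2}=\epsilon$, the case
adopted in Ref.~\cite{GHT}. Because they are unique, we may compute them in any
realization of Eqs.~(\ref{alg}) and (\ref{sat}). One is obtained by adding the
relations
\beq
[H,P_i]=i\epsilon^2K_i,\qquad [P_i,P_j]=-i\epsilon^2\varepsilon_{ijk}J_k ,
\eeq
which close the algebra of $SO(3,2)$. This algebra was proposed long ago as a
relativistic oscillator model of hadrons \cite{Bohm}. For every $E_0\ge1$ it has a
unitary representation whose lowest states form a spin $1/2$ doublet with
$H=\epsilon E_0$ \cite{Evans}. We take $E_0=\Lb/\epsilon=2\rho^2-1/2$, which is
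allowed since $\rho^2\ge3/4$. The BPS limit corresponds to $E_0=1$, the Dirac
singleton \cite{Dirac}.

The operators $\alpha_i=(P_i-i\epsilon K_i)/2$ satisfy
$P_i=\alpha_i+\alpha_i^\dagger$ and
\beq
[H,\alpha_i]=-\epsilon\,\alpha_i,\qquad [\alpha_i,\alpha_j]=0,\qquad
[\alpha_i,\alpha_j^\dagger]=\frac\epsilon2\,
(\delta_{ij}H-i\epsilon\,\varepsilon_{ijk}J_k).
\eeq
They lower the energy, so that $\alpha_i\gs=0$, which is Eq.~(\ref{sat}). With the
abbreviations $p=\mu_\pi^2$ and $g=\mu_G^2$, we obtain
\beq
A_{ij}\equiv\ev{\alpha_i\alpha_j^\dagger}=\frac p3\,\delta_{ij}
-\frac g6\,\Sigma_{ij},\qquad p=\frac32\,\Lb\epsilon,\qquad
g=\frac32\,\epsilon^2,
\label{A}
\eeq
as well as $\rho_D^3=\epsilon p$, $\rho_{LS}^3=-\epsilon g$ and
$\rho^2=(2p+g)/4g$.

The states with two quanta follow from
$[[\alpha_j,\alpha_k^\dagger],\alpha_l^\dagger]=\frac g3
(\delta_{jk}\alpha_l^\dagger+\delta_{jl}\alpha_k^\dagger
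-\delta_{kl}\alpha_j^\dagger)$, which gives
\beq
B_{ijkl}\equiv\ev{\alpha_i\alpha_j\alpha_k^\dagger\alpha_l^\dagger}
=A_{il}A_{jk}+A_{ik}A_{jl}
+\frac g3\,(\delta_{jk}A_{il}+\delta_{jl}A_{ik}-\delta_{kl}A_{ij}).
\label{B}
\eeq
In a product of four $P_i$, the state in the middle has either no quanta or two.
Hence
\beq
T_{ijkl}=A_{ij}A_{kl}+B_{ijkl},\qquad T'=\epsilon\,T,\qquad T''=2\epsilon\,B .
\label{T}
\eeq
The LLSA amounts to dropping $B$. The contractions are listed in
Table~\ref{contr}; they require only $\Sigma_{ij}\Sigma_{ij}=-6$ and
$\Sigma_{ik}\Sigma_{kj}=2\delta_{ij}+\Sigma_{ij}$. Inserting them in
Eqs.~(\ref{mdef}) and (\ref{rdef}) we obtain Table~\ref{res}.

\begin{table}[ht]
\centering
\caption{Contractions of the two terms of $T_{ijkl}$ in Eq.~(\ref{T}).}
\label{contr}
\begin{tabular}{lll}
\hline
Contraction & $A_{ij}A_{kl}$ & $B_{ijkl}$\\
\hline
$[iijj]$ & $p^2$ & $(p-g)(2p+g)/3$\\
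$[ijij]$ & $p^2/3-g^2/6$ & $(4p+g)(2p+g)/6$\\
$[ijji]$ & $p^2/3+g^2/6$ & $(4p+g)(2p+g)/6$\\
$[abkk]$, $[kkab]$ & $pg$ & $0$\\
$[kakb]$, $[akbk]$ & $g^2/6$ & $5g(2p+g)/6$\\
$[kabk]$ & $-2pg/3-g^2/6$ & $5g(2p+g)/6$\\
$[akkb]$ & $2pg/3-g^2/6$ & $5g(2p+g)/6$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Parameters implied by $P$-wave saturation at a single energy
$\epsilon=\sqrt{2g/3}$, where $p=\mu_\pi^2$ and $g=\mu_G^2$. Numerical values use
Eq.~(\ref{inputs}), and are in GeV$^4$ for $m_i$ and GeV$^5$ for $r_i$.}
\label{res}
\begin{tabular}{llrr}
\hline
Parameter & Expression & Value & LLSA\\
\hline
$m_1$ & $5p(3p+g)/9$ & $0.416$ & $0.115$\\
$m_2$ & $-2pg/3$ & $-0.087$ & same\\
$-m_3,\ m_5,\ m_6$ & $2g^2/3$ & $0.055$ & same\\
$m_4$ & $-8pg/3$ & $-0.349$ & $0.358$\\
$m_7,\ m_8/3$ & $-8pg/3$ & $-0.349$ & same\\
$m_9$ & $8g^2/3$ & $0.221$ & $-0.353$\\
\hline
$r_1$ & $2\epsilon pg/3$ & $0.038$ & same\\
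$r_2$ & $-\epsilon(5p^2-pg-g^2)/3$ & $-0.119$ & $-0.090$\\
$r_3$ & $-\epsilon(5p^2+3pg)/3$ & $-0.208$ & $-0.024$\\
$r_4$ & $-\epsilon(5p^2+3pg+g^2)/3$ & $-0.220$ & $-0.036$\\
$r_5$ & $-2\epsilon(p-g)(2p+g)/3$ & $-0.058$ & $0$\\
$r_6,\ r_7$ & $-\epsilon(4p+g)(2p+g)/3$ & $-0.368$ & $0$\\
$r_8$ & $-2\epsilon g^2/3$ & $-0.024$ & same\\
$r_9,\ r_{10}$ & $\epsilon pg$ & $0.057$ & same\\
$r_{11},\ r_{12}$ & $\epsilon g(5p+3g)/3$ & $0.132$ & $0.006$\\
$r_{13}$ & $\epsilon g(3p+2g)/3$ & $0.082$ & $-0.044$\\
$r_{14}$ & $\epsilon g(7p+2g)/3$ & $0.158$ & $0.032$\\
$r_{15}$ & $0$ & $0$ & same\\
$r_{16},\ r_{17},\ r_{18}$ & $5\epsilon g(2p+g)/3$ & $0.252$ & $0$\\
\hline
\end{tabular}
\end{table}

Table~\ref{res} gives $-(r_5+r_6+r_7)=\frac{10}3\epsilon p(2p+g)$. By
Eq.~(\ref{A}), this equals the middle member of Eq.~(\ref{bound}), which proves
that the bound is sharp.

At order $1/m_b^4$, the parameter $m_1$ grows by a factor 3.6, while $m_4$ and
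$m_9$ change sign. The result for $m_4$ can be checked without using $SO(3,2)$. We
have $m_4=\ev{\{P_i,O_i\}}$ with $O_i=[P_j,[P_j,P_i]]$, and Eq.~(\ref{alg}) gives
$[K_i,O_i]=-2i[P_j,[H,P_j]]$. From $P_i\gs=i\epsilon K_i\gs$ it follows that
\beq
m_4=-i\epsilon\,\ev{[K_i,O_i]}=-4\epsilon\,\rho_D^3 ,
\eeq
in agreement with the table. As a further check, setting $B=0$ reproduces the LLSA
expressions of Ref.~\cite{HM} for equal energies.

Saturation at a single energy is a hypothesis, but it can be compared with data.
The central values of $\mu_\pi^2$ and $\mu_G^2$ in Eq.~(\ref{inputs}) imply, in
powers of GeV,
\beq
\epsilon=0.44,\quad \Lb=0.69,\quad \rho_D^3=0.20,\quad \rho_{LS}^3=-0.13,\quad
\rho^2=1.04 .
\eeq
The last four are close to the values quoted in Sect.~\ref{excited}, and the
narrow $P$-wave $B$ mesons lie about 0.42~GeV above the spin averaged ground
state. According to Table~\ref{contr}, 95\% of the norm of the two-quantum states
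is in the $D$-wave. They are predicted at $2\epsilon=0.88$~GeV, against about
0.79~GeV for the $D_3^\ast(2750)$ \cite{PDG}.

For the width we use Eq.~(12) and Table III of Ref.~\cite{GHT}. They refer to
$m_c^2/m_b^2=0.0472$, where the tree level parton width is
$\Gamma_{\rm p}=0.705\,\Gamma_0$ and $\Gamma_0$ is its value for massless charm.
In our normalization,
\begin{align}
\frac{\delta\Gamma}{\Gamma_0}={}&\frac1{m_b^4}\,\big(0.088\,m_1-2.65\,m_2
-2.80\,m_3+3.43\,m_4+3.12\,m_5\nonumber\\
&\qquad-0.74\,m_6+0.022\,m_8+0.77\,m_9\big)
+\frac1{m_b^5}\sum_{i=1}^{18}k_i\,\tilde r_i ,
\end{align}
with $k_i=-1.25$, $-91.12$, $120.83$, $-131.94$, $20.88$, $75.20$, $-20.17$,
$4.26$, $19.91$, $59.21$, $-23.57$, $-26.13$, $26.56$, $5.25$, $-34.41$,
$-17.33$, $-0.23$, $18.00$. Table~\ref{res} gives
\beq
\frac{\delta\Gamma}{\Gamma_0}=\frac{0.15\,p^2-7.5\,pg+5.5\,g^2}{m_b^4}
-\frac{\epsilon\,(4.2\,p^2+117.5\,pg+24.8\,g^2)}{m_b^5}.
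\eeq
In the LLSA the coefficient of $\epsilon p^2/m_b^5$ is $+95$, and this term
dominates the correction. It is almost entirely cancelled by the two-quantum
states. Numerically, the orders $1/m_b^4$ and $1/m_b^5$ give
\begin{align}
\delta\Gamma/\Gamma_{\rm p}&=+0.47\%+0.77\%\simeq+1.2\% &&\text{(LLSA)},
\label{old}\\
\delta\Gamma/\Gamma_{\rm p}&=-0.16\%-0.57\%\simeq-0.7\%
&&\text{(Table~\ref{res})}.\label{new}
\end{align}
The first line is close to the known $+1.3\%$ \cite{MTU,Ricciardi}.

The two orders are not equally secure. The $1/m_b^4$ calculation of
Ref.~\cite{MTU} has been confirmed, whereas its $1/m_b^5$ part, from which the
$k_i$ derive, has since been corrected \cite{MMV,Finauri}. We have kept the older
$k_i$, which underlie the earlier estimate. Like that estimate, we also neglect
$1/m_b$ corrections to the $m_i$. The $1/m_b^5$ entries in Eqs.~(\ref{old}) and
(\ref{new}) are therefore only indicative. Equation (\ref{bound}) and
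Table~\ref{res} do not depend on any of these coefficients.

The full width is about $0.78\,\Gamma_{\rm p}$ \cite{GHT}. At fixed masses and
lower order parameters, replacing the LLSA by Table~\ref{res} raises $|V_{cb}|$ by
$0.17\times10^{-3}$ at order $1/m_b^4$, and by about $0.5\times10^{-3}$ in all.
For comparison, Ref.~\cite{Fael} assigns $0.10\times10^{-3}$ to higher orders. Our
numbers are only the direct effect. The new values also change the moments, and
hence the fitted $\mu_\pi^2$ and $\rho_D^3$; for the LLSA this indirect effect was
larger than the direct one, and of opposite sign \cite{MTU,GHT}. The net shift
requires a new fit.

\section{Inclusive $|V_{ub}|$ and the shape function}

The cuts that remove the charm background make
$\bar B\to X_u\,l\,\bar\nu$ sensitive to the shape function \cite{SF}. In our
notation it is
\beq
S(\omega)=\ev{\delta(\omega-P_+)},\qquad P_+=H+P_z .
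\eeq
Boosting $H\ge0$ shows that $P_+\ge0$. At leading order, the fraction of events
with $E_X-|{\bf p}_X|\le\Omega$ is $F(\Omega)=\int_0^\Omega S\,d\omega$
\cite{BLNP}. The mean of $S$ is $\Lb$ and its variance is $\mu_\pi^2/3$. Its
functional form is described by models, basis expansions \cite{LST} or neural
networks \cite{NN}. A common model \cite{KN} with these two moments is
\beq
S_0(\omega)=\frac{\beta^n\,\omega^{n-1}e^{-\beta\omega}}{\Gamma(n)},\qquad
\beta=\frac{3\Lb}{\mu_\pi^2},\quad n=\beta\Lb ,
\eeq
and we call $F_0$ its integral. Burkardt \cite{Burkardt} observed that the heavy
quark distribution and the Isgur-Wise function constrain each other. We show that
the slope alone limits the error of the model, by adapting Stein's method for the
gamma distribution \cite{Stein}.

Consider $|\chi\rangle=(K_z+i\beta P_z/2)\gs=(1-\beta\Delta/2)K_z\gs$. It is
orthogonal to $\gs$ by parity, and Eq.~(\ref{SR}) gives
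\beq
\langle\chi|\chi\rangle=\rho^2-\frac14-\frac{3\Lb^2}{4\mu_\pi^2}\equiv\delta .
\eeq
The inequality $\delta\ge0$ is a known consequence of the sum rules \cite{BSU},
and $\delta$ vanishes exactly when they are saturated at a single energy.

A boost rescales $P_+$, since $U^{-1}P_+U=e^\eta P_+$. In particular $P_+$ has no
positive eigenvalue, as it would otherwise have uncountably many, and $F$ is
continuous for $\Omega>0$. Let $f$ be continuous and piecewise smooth, with $f$
and $\omega f'$ bounded. Differentiating $\ev{U^{-1}f(P_+)U}$ at $\eta=0$ gives
$\ev{P_+f'(P_+)}=2\,{\rm Im}\ev{K_zf(P_+)}$. Eliminating $K_z$ in favour of
$\chi$, we find
\beq
\int d\omega\,S(\omega)\left[\omega f'(\omega)+(n-\beta\omega)f(\omega)\right]
=2\,{\rm Im}\,\langle\chi|f(P_+)\gs .
\label{stein}
\eeq

We choose
\beq
f(\omega)=\frac{F_0(\min(\omega,\Omega))-F_0(\omega)F_0(\Omega)}
{\omega\,S_0(\omega)} .
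\eeq
Since $(\omega S_0)'=(n-\beta\omega)S_0$, the square bracket in Eq.~(\ref{stein})
equals $\theta(\Omega-\omega)-F_0(\Omega)$, and the left-hand side is
$F(\Omega)-F_0(\Omega)$. The representations
\beq
\frac{F_0(\omega)}{\omega S_0(\omega)}=\int_0^1du\,u^{n-1}e^{\beta\omega(1-u)},
\qquad
\frac{1-F_0(\omega)}{\omega S_0(\omega)}=\int_1^\infty du\,u^{n-1}
e^{-\beta\omega(u-1)}
\eeq
show that $f$ increases up to $\Omega$ and decreases beyond it, falling like
$1/\omega$. It is therefore admissible, and $0\le f\le f(\Omega)$. On the
right-hand side of Eq.~(\ref{stein}) we may subtract $f(\Omega)/2$ from $f$,
because $\langle\chi\gs=0$. The Schwarz inequality then gives, for every cut,
\beq
|F(\Omega)-F_0(\Omega)|\ \le\
\frac{F_0(\Omega)\,[1-F_0(\Omega)]}{\Omega\,S_0(\Omega)}\,
\sqrt{\rho^2-\frac14-\frac{3\Lb^2}{4\mu_\pi^2}} .
\label{SFbound}
\eeq

No saturation is assumed in Eq.~(\ref{SFbound}). Under the hypothesis of
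Sect.~\ref{incl} the square root vanishes, and the exponential model is exact. At
the charm threshold, $\Omega=M_D^2/M_B=0.66$~GeV, our central inputs give
$n=3.15$ and
\beq
|F-0.54|\le0.36\,\sqrt{\rho^2-1.04},
\eeq
that is $0.42\le F\le0.66$ for $\rho^2=1.15$. The mean and variance alone allow
almost any fraction between 0 and 1 at this cut. The interval is still wider than
the uncertainties usually assigned by varying models. To use it in a
determination of $|V_{ub}|$, one needs the radiative corrections to
Eq.~(\ref{SFbound}) and a precise slope at the same low scale as $\Lb$ and
$\mu_\pi^2$.

\begin{thebibliography}{99}
\bibitem{Carvunis} A. Carvunis, G. Finauri, P. Gambino, M. Jung and S. M\"achler,
JHEP {\bf 01}, 037 (2026), arXiv:2507.22123; arXiv:2604.18443.
\bibitem{Fael} M. Fael, I. S. Milutin, M. Prim and K. K. Vos, arXiv:2609.28752.
\bibitem{MTU} T. Mannel, S. Turczyk and N. Uraltsev, JHEP {\bf 11}, 109 (2010),
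arXiv:1009.4622.
\bibitem{HM} J. Heinonen and T. Mannel, Nucl. Phys. B {\bf 889}, 46 (2014),
arXiv:1407.4384.
\bibitem{Ricciardi} G. Ricciardi, arXiv:1209.1407.
\bibitem{GHT} P. Gambino, K. J. Healey and S. Turczyk, arXiv:1606.06174.
\bibitem{MMV} T. Mannel, I. S. Milutin and K. K. Vos, JHEP {\bf 02}, 226 (2024),
arXiv:2311.12002.
\bibitem{Finauri} G. Finauri, arXiv:2501.09090.
\bibitem{GMU} P. Gambino, T. Mannel and N. Uraltsev, JHEP {\bf 10}, 169 (2012),
arXiv:1206.2296, Sect.~6.5.
\bibitem{LOR} A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942;
arXiv:1407.1001.
\bibitem{Luke} M. E. Luke, Phys. Lett. B {\bf 252}, 447 (1990).
\bibitem{LLSW} A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise,
Phys. Rev. D {\bf 57}, 308 (1998).
\bibitem{Bjorken} J. D. Bjorken, SLAC-PUB-5278 (1990); N. Isgur and M. B. Wise,
Phys. Rev. D {\bf 43}, 819 (1991).
\bibitem{Voloshin} M. B. Voloshin, Phys. Rev. D {\bf 46}, 3062 (1992).
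\bibitem{Uraltsev} N. Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).
\bibitem{BLM} O. Bohigas, A. M. Lane and J. Martorell, Phys. Rept. {\bf 51}, 267
(1979).
\bibitem{Dorsten} M. P. Dorsten, hep-ph/0310025.
\bibitem{FG} G. Finauri and P. Gambino, JHEP {\bf 02}, 206 (2024),
arXiv:2310.20324.
\bibitem{BLPR} F. U. Bernlochner, Z. Ligeti, M. Papucci and D. J. Robinson,
arXiv:1703.05330; F. U. Bernlochner {\it et al.}, arXiv:2206.11281.
\bibitem{Morenas} V. Mor\'enas, A. Le Yaouanc, L. Oliver, O. P\`ene and
J.-C. Raynal, Phys. Rev. D {\bf 56}, 5668 (1997).
\bibitem{Jugeau} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal,
hep-ph/0604059.
\bibitem{BPS} N. Uraltsev, Phys. Lett. B {\bf 585}, 253 (2004), hep-ph/0312001.
\bibitem{HMBPS} J. Heinonen and T. Mannel, arXiv:1609.01334.
\bibitem{Bohm} A. Bohm, M. Loewe and P. Magnollay, Phys. Rev. D {\bf 32}, 791
(1985).
\bibitem{Evans} N. T. Evans, J. Math. Phys. {\bf 8}, 170 (1967).
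\bibitem{Dirac} P. A. M. Dirac, J. Math. Phys. {\bf 4}, 901 (1963).
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{SF} M. Neubert, Phys. Rev. D {\bf 49}, 3392 (1994); I. Bigi, M. Shifman,
N. Uraltsev and A. Vainshtein, Int. J. Mod. Phys. A {\bf 9}, 2467 (1994).
\bibitem{BLNP} S. W. Bosch, B. O. Lange, M. Neubert and G. Paz, Phys. Rev. Lett.
{\bf 93}, 221801 (2004).
\bibitem{LST} Z. Ligeti, I. W. Stewart and F. J. Tackmann, Phys. Rev. D {\bf 78},
114014 (2008), arXiv:0807.1926.
\bibitem{NN} P. Gambino, K. J. Healey and C. Mondino, arXiv:1604.07598.
\bibitem{KN} A. L. Kagan and M. Neubert, Eur. Phys. J. C {\bf 7}, 5 (1999).
\bibitem{Burkardt} M. Burkardt, Phys. Rev. D {\bf 46}, R1924 and R2751 (1992).
\bibitem{Stein} C. Stein, Proc. Sixth Berkeley Symp. Math. Statist. Probab.
{\bf 2}, 583 (1972); H. M. Luk, Ph.D. thesis, University of Southern California
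(1994).
\bibitem{BSU} I. Bigi, M. Shifman and N. Uraltsev, Ann. Rev. Nucl. Part. Sci.
{\bf 47}, 591 (1997).
\end{thebibliography}

\end{document}
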